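# Tensors of Unranked Effects over Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tensor of two monads combines their effects subject to mutual commutation. Over sets, Goncharov and Schröder showed that continuations and unbounded nondeterminism can be tensored with every monad. They asked what happens over domains, which are needed to model recursion, and over toposes. We prove that on $\omega$-cpos, the continuation monad has a tensor with every strong monad whenever its results form a Scott domain or, more generally, a bounded complete continuous domain. The main tool is a Löwenheim–Skolem theorem for algebras of continuation monads. Assuming a proper class of supercompact cardinals, the result extends to all continuation monads on all locally presentable cartesian closed categories. Nondeterminism behaves differently. It is tensorable over every Grothendieck topos, but we construct a strong monad on $\omega$-cpos that has no tensor with unbounded nondeterminism, with the Hoare or Plotkin powerdomain, or even with lifting.

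## I. Introduction

Since the work of Moggi [1], strong monads have been the usual means of describing side-effects in denotational semantics. Realistic languages have several effects at once, so one needs operations that assemble monads from simpler parts. One of the basic operations is the *tensor*, which makes the effects of one component commute with those of the other [2], [3]. The state monad transformer, for instance, is tensoring with the state monad. Any monad that is *tensorable*, i.e. has a tensor with all monads, yields a monad transformer in the same way.

Continuations and unbounded nondeterminism have operations of arbitrarily large arity, so the existence of their tensors is a problem of size. Over sets, Hyland, Levy, Plotkin and Power [4] proved that continuations can be tensored with every ranked monad. Goncharov and Schröder [5] removed the rank assumption. They showed that all *uniform* monads are tensorable, among them continuations and powerset. Bowler, Goncharov, Levy and Schröder [6] later proved that finite powerset is not tensorable, while powersets with an uncountable cardinality bound are.

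Languages with recursion, however, are interpreted over domains, and local names over toposes. Both settings are proposed as open directions in [5]. The method of [5] does not transfer to them. It chooses representing terms for all arguments of an operation, and over domains these choices would have to be continuous. Moreover, a subalgebra is no longer generated in a single step, and the generation process may continue through all ordinals. This is why categories of algebras can lack colimits [7]. We know of no earlier existence theorem for continuations over cpos that covers all ranked partners, let alone unranked ones.

Our main result is that *continuations over $\omega$-cpos are tensorable* for a class of result domains that contains all Scott domains and all continuous lattices (Theorem 15). The proof has two parts. First, a choice-free version of the uniformity argument of [5] reduces the problem, over any base, to bounding the size of generated algebras of the continuation monad. Second, we establish this bound over cpos. We show that the elements of an algebra are separated by maps into structures of bounded size, and that such maps are determined by their values on generators. The first part also yields tensorability for injective result objects in Grothendieck toposes and, under a large cardinal hypothesis, for arbitrary result objects over arbitrary bases.

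For nondeterminism, the answer depends on the base. The powerset monad of a Grothendieck topos is tensorable (Theorem 17). Over cpos, a single monad refutes the tensorability of unbounded nondeterminism, of the Hoare and Plotkin powerdomains, of lifting and of exceptions (Theorem 21).

Section II fixes notation. Section III contains the reduction and Section IV the main theorem. Section V treats nondeterminism. Three proofs are deferred to the appendix.

## II. Strong Monads and Tensors

Throughout, $\mathcal V$ is a locally presentable cartesian closed category. It is therefore complete, cocomplete, well-powered and co-well-powered [8]. Examples are all Grothendieck toposes and the category $\mathbf{Cpo}$. By a *cpo* we mean a poset with suprema of $\omega$-chains, not necessarily with a least element. *Continuous* maps are monotone maps that preserve these suprema.

All monads and monad morphisms are strong. We describe morphisms by $\lambda$-terms, so an equation between terms is an equation between morphisms in all their free variables. Large cardinals are used only in Theorem 8.

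Let $(A,\alpha)$ be an Eilenberg–Moore algebra of a monad $T$. We regard $t:TI$ as an operation of arity $I$, and for $f:A^I$ we put
$$t\langle f\rangle=t\langle f(i)\rangle_i=\alpha(Tf(t)).$$
With $u^\star$ denoting the Kleisli extension of $u$, the algebra laws read
$$\eta(i)\langle f\rangle=f(i),\qquad (u^\star t)\langle f\rangle=t\bigl\langle u(i)\langle f\rangle\bigr\rangle_i. \tag{1}$$
Homomorphisms are the morphisms that commute with all operations. Every power $A^J$ is an algebra under the pointwise operations.

**Example 1.**

1) *Continuations.* For an object $R$ of results, $K_RX=R^{R^X}$. Every power $R^Z$ is a $K_R$-algebra, with $t\langle f\rangle(z)=t(\lambda i.\,f(i)(z))$. For $Z=R^X$ this is the free algebra on $X$. For any monad $T$, the $T$-algebra structures on $R$ correspond to the monad morphisms $T\to K_R$, via $t\mapsto\lambda f.\,t\langle f\rangle$ [9].

2) *Unbounded nondeterminism.* In a topos, the algebras of the powerset monad $\mathcal P$ are the internal complete lattices. On $\mathbf{Cpo}$, let $\mathcal HX$ be the free complete join-semilattice on the cpo $X$. It consists of the lower subsets of $X$ that are closed under suprema of $\omega$-chains. Both monads act on complete lattices by $t\langle f\rangle=\bigvee_{i\in t}f(i)$.

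**Definition 2 (Tensor).** A *tensor algebra* for monads $T,S$ is an object $A$ with a $T$-algebra and an $S$-algebra structure satisfying the *tensor law*
$$t\bigl\langle s\langle a(i,j)\rangle_j\bigr\rangle_i=s\bigl\langle t\langle a(i,j)\rangle_i\bigr\rangle_j\qquad(t:TI,\ s:SJ,\ a:A^{I\times J}).$$
Monad morphisms $T\to Q\leftarrow S$ *commute* if they turn all free $Q$-algebras, equivalently all $Q$-algebras, into tensor algebras. The *tensor* $T\otimes S$ is the initial commuting pair of morphisms. We call $T$ *tensorable* if $T\otimes S$ exists for every $S$.

The following link with free algebras is standard (cf. [4], [6]). A proof is in Appendix A.

**Lemma 3.**

1) *Suppose that for each $X$ there is a set of tensor algebras $B$ such that every morphism from $X$ to a tensor algebra $A$ factors through a homomorphism $B\to A$ from one of them. Then $T\otimes S$ exists.*

2) *If $U=T\otimes S$ exists, then $UX$ is a tensor algebra, and every morphism from $X$ to a tensor algebra $A$ extends to a homomorphism $UX\to A$.*

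## III. Tensoring with Continuations

A *subalgebra* is a monic homomorphism. An algebra $A$ is *generated* by $y:Y\to A$ if $y$ factors through no proper subalgebra. By taking an intersection, one sees that every $y:Y\to A$ factors through a least subalgebra, which it generates.

**Definition 4 (Tameness).** A monad is *tame* if for each $Y$, the algebras generated by a morphism from $Y$ form a set up to isomorphism.

All monads on $\mathbf{Set}$ are tame, which is why the condition does not appear in [5]. We show that it is all one needs in order to tensor with $K=K_R$.

For $r:R$, let $\underline r$ denote the value in a $K$-algebra of the constant $\lambda k.\,r:K0$. As in [5], we use an operation that reads some of its arguments as the address of another argument. Here the algebra structure decodes the address, so no choices are needed.

**Lemma 5.** *Let $(B,\beta)$ be a $K$-algebra, and define $g:K(R^B+B)$ by $g(k)=k(\mathsf{inr}\,\beta(k\circ\mathsf{inl}))$. Then for $b:B$,*
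$$b=g\bigl\langle[\lambda\chi.\,\underline{\chi(b)},\ \mathrm{id}_B]\bigr\rangle .$$

*Proof.* Let $u=[\lambda\chi.\lambda k.\,\chi(b),\ \eta]:R^B+B\to KB$. For $k:R^B$ we have
$$(u^\star g)(k)=g(\lambda x.\,u(x)(k))=k(\beta(\lambda\chi.\,\chi(b)))=k(\beta\eta b)=k(b).$$
Hence $u^\star g=\eta(b)$. Apply both sides to $\mathrm{id}_B$ and use (1). ∎

**Theorem 6.** *If $K_R$ is tame, then it is tensorable.*

*Proof.* Let $A$ be a tensor algebra for $K$ and $S$, and let $h:X\to A$. Let $y:S(X+R)\to A$ be the $S$-homomorphism extending $[h,\lambda r.\,\underline r]$. Let $m:B\to A$ be the $K$-subalgebra generated by $y$. We show that $B$ is closed under the operations of $S$.

We begin with unary operations. For $w:S1$ put $w\cdot a=w\langle\lambda\ast.\,a\rangle$. By the tensor law, $a\mapsto\lambda w.\,w\cdot a$ is a $K$-homomorphism $A\to A^{S1}$. The preimage of $B^{S1}$ under it is thus a $K$-subalgebra of $A$. Since $y$ is an $S$-homomorphism, $y$ factors through this preimage, and hence so does $m$. That is, $w\cdot m(b)$ factors through $m$.

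Now let $s:SB$, and let $!:B\to1$. Lemma 5 and the tensor law give
$$\begin{aligned}
s\langle m\rangle&=s\Bigl\langle g\bigl\langle[\lambda\chi.\,\underline{\chi(b)},\ m]\bigr\rangle\Bigr\rangle_b\\
&=g\bigl\langle[\lambda\chi.\,s\langle\underline{\chi(b)}\rangle_b,\ \lambda b'.\,s\langle m(b')\rangle_b]\bigr\rangle\\
&=g\bigl\langle[\lambda\chi.\,y(S(\mathsf{inr}\circ\chi)(s)),\ \lambda b'.\,S!(s)\cdot m(b')]\bigr\rangle .
\end{aligned}$$
Both families of arguments in the last line factor through $m$. As $m$ is a $K$-homomorphism, $s\langle m\rangle$ factors through $m$ as well.

This equips $B$ with a morphism $SB\to B$. Since $m$ is monic, $B$ inherits the $S$-algebra laws and the tensor law. By tameness, the tensor algebras $B$ arising for a fixed $X$ form a set up to isomorphism, so Lemma 3 applies. ∎

**Corollary 7.** *If $R$ is an injective object of a Grothendieck topos, then $K_R$ is tensorable.*

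*Proof.* For a monomorphism $D\to D'$, evaluation $R^D\times D\to R$ extends to $R^D\times D'$. Thus $R^{D'}\to R^D$ is a split epimorphism. Since $R^{(-)}$ takes epimorphisms to monomorphisms, $K$ preserves epimorphisms. By diagonal fill-in, the image of a homomorphism $KY\to A$ is then a subalgebra. Hence every algebra generated by $Y$ is a quotient of $KY$, and $K$ is tame. ∎

Large cardinals remove all restrictions on $\mathcal V$ and $R$.

**Theorem 8.** *If there is a proper class of supercompact cardinals, then every continuation monad on every locally presentable cartesian closed category is tame, and hence tensorable.*

The proof is in Appendix B. It uses limits along ultrafilters, regarded as operations of $K_R$. Over domains, we replace these by an operation that exists without any additional hypothesis.

## IV. Continuations over Domains

In this section $\mathcal V=\mathbf{Cpo}$ and $\mathfrak c=2^{\aleph_0}$. A *sub-cpo* is a subset closed under suprema of $\omega$-chains, with the induced order. A lower sub-cpo is *closed*, and its complement is *open*. We identify the lattice $\mathcal OZ$ of open subsets of $Z$ with $\Sigma^Z$, where $\Sigma=\{0<1\}$. Recall that a map on a product of two cpos is continuous iff it is continuous in each variable.

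**Definition 9 (Admissibility).** A cpo $R$ is *admissible* if it is a retract of a nonempty closed subset $C$ of $\mathcal OJ$ for some cpo $J$. We write $m:R\to C$ and $\bar m:C\to R$ for the retraction pair, so that $\bar mm=\mathrm{id}$.

**Example 10.**

1) *Every bounded complete continuous domain $R$ is admissible.* Let $J$ be the set $R$, ordered discretely. Let $C$ consist of the sets all of whose finite subsets are bounded. Put $m(x)=\{x'\mid x'\ll x\}$ and $\bar m=\bigvee$. This covers flat domains, all Scott domains, and continuous lattices such as $\Sigma$ and $[0,\infty]$.

2) *Admissible cpos are closed under products, retracts and powers $R^X$ by arbitrary cpos $X$.* Indeed, $\prod_iC_i$ is closed in $\mathcal O(\sum_iJ_i)$, and $C^X$ is closed in $\mathcal O(X\times J)$.

We first study the operations of $K_\Sigma$ on $\mathcal OZ$. For $\Phi\in\mathcal{OO}I$ and continuous $f:I\to\mathcal OZ$, they are given by
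$$\Phi\langle f\rangle=\bigl\{z\mid\{i\mid z\in f(i)\}\in\Phi\bigr\}.$$
They commute with restriction to sub-cpos. The next notion is due to Taylor [10].

**Definition 11 (Nucleus).** A *nucleus* on $Z$ is a continuous map $E:\mathcal OZ\to\mathcal OZ$ such that $E(\Phi\langle E\circ f\rangle)=E(\Phi\langle f\rangle)$ for all $I,\Phi,f$.

Write $c\sim c'$ for $Ec=Ec'$. The defining equation is equivalent to the conjunction of the following two conditions.

- (N1) $Ec\sim c$ for all $c$.
- (N2) If $f(i)\sim f'(i)$ for all $i$, then $\Phi\langle f\rangle\sim\Phi\langle f'\rangle$.

Arbitrary unions are operations: take $I$ discrete and let $\Phi$ consist of the nonempty sets. By (N2), the equivalence class of $c$ therefore has a largest element, which we denote by $c^*$.

**Lemma 12 (Countable witnesses).** *Let $E$ be a nucleus on $Z$.*

1) *If $z$ is in the closure of $Q\subseteq Z$, then there is a countable $P\ni z$ such that for every sub-cpo $N\supseteq P$, the point $z$ is in the closure of $Q\cap N$ formed in the cpo $N$.*

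2) *If $d$ is open and $z\notin d^*$, then there is a countable $P\subseteq Z\setminus d$ such that $z\notin c^*$ for every open $c$ disjoint from $P$.*

*Proof.* 1) The points that admit such a $P$ include those of $Q$. They form a lower set, since we may add a smaller point to $P$. They are closed under suprema of chains, since we may unite the countably many witnesses and add the supremum.

2) Let $I$ be the set of countable subsets of $Z\setminus d$, regarded as a discrete cpo. Suppose that for each $P\in I$ there is an open $c_P$ disjoint from $P$ with $z\in c_P^*$.

Let $\Phi$ consist of the subsets of $I$ that are cofinal under inclusion. Every countable subset of $I$ has an upper bound, so a countable union of non-cofinal sets is non-cofinal. Hence $\Phi\in\mathcal{OO}I$.

If $w\notin d$, then $w\notin c_P$ whenever $w\in P$, so $\{P\mid w\in c_P\}$ is not cofinal. Thus $\Phi\langle c_P\rangle_P\subseteq d$. On the other hand, $z\in\Phi\langle c_P^*\rangle_P$. By (N2),
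$$d=d\cup\Phi\langle c_P\rangle_P\ \sim\ d\cup\Phi\langle c^*_P\rangle_P .$$
It follows that $z\in d^*$, a contradiction. ∎

The use of cofinal families of countable sets is in the spirit of Kueker's countable approximations [11]. It allows us to cut a nucleus down to bounded size.

**Theorem 13 (Löwenheim–Skolem for nuclei).** *Let $E$ be a nucleus on $Z$, and let $c_0\not\sim c_1$. There are a sub-cpo $N\subseteq Z$ with $|N|\le\mathfrak c$ and a nucleus $E'$ on $N$ such that*
$$c\sim c'\implies E'(c\cap N)=E'(c'\cap N)\qquad(c,c'\in\mathcal OZ), \tag{2}$$
*and $E'(c_0\cap N)\neq E'(c_1\cap N)$.*

*Proof.* Write $\bigwedge_n d_n$ for the interior of $\bigcap_nd_n$. We choose a sub-cpo $N\subseteq Z$ and a set $\mathcal D\subseteq\mathcal OZ$, both of size at most $\mathfrak c$, with the following properties.

- (i) $\mathcal D$ contains $c_0$, $c_1$, $Z$, and $Z\setminus{\downarrow}z$ for all $z\in N$. It is closed under $E$, $(-)^*$, countable unions and countable meets.
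- (ii) If $d,d'\in\mathcal D$ and $d\cap N\subseteq d'$, then $d\subseteq d'$.
- (iii) If $c\in\mathcal ON$ and $c\subseteq d_n\in\mathcal D$ for all $n<\omega$, then $c\subseteq\bigwedge_nd_n$.
- (iv) If $c\in\mathcal OZ$, $d\in\mathcal D$ and $c\cap N\subseteq d$, then $c^*\cap N\subseteq d^*$.

For (ii), put a point of each nonempty $d\setminus d'$ into $N$. For (iii), given $(d_n)$ and $z\in N\setminus\bigwedge_nd_n$, put into $N$ the witness of Lemma 12.1 for $z$ and $Q=Z\setminus\bigcap_nd_n$. For (iv), given $d\in\mathcal D$ and $z\in N\setminus d^*$, put into $N$ the witness of Lemma 12.2. None of these witnesses depends on $c$. Each requirement, including those of (i) and closure of $N$ under suprema, refers to countably many chosen elements and asks for countably many more. Since $\mathfrak c^{\aleph_0}=\mathfrak c$, all are met after $\omega_1$ rounds, within the size bound.

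*An operation of arity $\mathcal D$.* By (i), $\mathcal D$ is a sub-cpo of $\mathcal OZ$. For $c\in\mathcal ON$ put
$$\mathcal D_c=\{d\in\mathcal D\mid c\subseteq d\},\qquad\Phi_c=\{x\in\mathcal{OD}\mid\mathcal D_c\subseteq x\}.$$
We claim that $c\mapsto\Phi_c$ is a continuous map $\mathcal ON\to\mathcal{OOD}$. The condition $\mathcal D_c\subseteq x$ is monotone in $c$ and in $x$. It remains to show that its failure is preserved by unions of chains in either variable.

Let $x=\bigcup_nx_n$, and pick $d_n\in\mathcal D_c\setminus x_n$. Then $\bigwedge_nd_n$ lies in $\mathcal D_c$ by (iii). It lies in no $x_n$, because the $x_n$ are upper sets.

Let $c=\bigcup_nb_n$ for a chain $(b_n)$ in $\mathcal ON$, and pick $d_n\in\mathcal D_{b_n}\setminus x$. The sets $d_n'=\bigwedge_{k\ge n}d_k$ form a chain in $\mathcal D\setminus x$, and $b_n\subseteq d_n'$ by (iii). Since $x$ is open, $\bigcup_nd'_n\in\mathcal D_c\setminus x$. This proves the claim.

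*Definition of $E'$.* By the claim, we have continuous maps $e,e':\mathcal ON\to\mathcal OZ$ given by
$$e(c)=\Phi_c\langle d\rangle_{d}=\bigcap_{d\in\mathcal D_c}d,\qquad e'(c)=\Phi_c\langle Ed\rangle_{d}=\bigcap_{d\in\mathcal D_c}Ed .$$
By (N1) and (N2), $e(c)\sim e'(c)$. Moreover $e(c)\cap N=c$, because $Z\setminus{\downarrow}z\in\mathcal D_c$ for every $z\in N\setminus c$. We put $E'(c)=e'(c)\cap N$.

*Proof of (2).* Let $c\sim c'$ and $d\in\mathcal D_{c\cap N}$. By (iv), $c'\cap N\subseteq c^*\cap N\subseteq d^*$, so $d^*\in\mathcal D_{c'\cap N}$. As $Ed^*=Ed$, we obtain $e'(c'\cap N)\subseteq e'(c\cap N)$. The converse inclusion is symmetric.

*$E'$ is a nucleus.* Let $f:I\to\mathcal ON$ be continuous and $\Phi\in\mathcal{OO}I$. By (N2), $\Phi\langle e\circ f\rangle\sim\Phi\langle e'\circ f\rangle$. These two sets restrict on $N$ to $\Phi\langle f\rangle$ and $\Phi\langle E'\circ f\rangle$. Hence (2) gives the required equation.

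*Separation.* By (ii), each $d\in\mathcal D$ is the least element of $\mathcal D_{d\cap N}$, so $E'(d\cap N)=Ed\cap N$. The sets $Ec_0$ and $Ec_1$ are distinct members of $\mathcal D$. By (ii) again, they differ on $N$. ∎

We now pass from $\Sigma$ to an admissible $R$. It has a least element $\bot=\bar m(\varnothing)$. Suppose that it also has an element $r_1\ne\bot$. Define $\iota:\Sigma\to R$ by $\iota(0)=\bot$ and $\iota(1)=r_1$. Define $\rho:R\to\Sigma$ by $\rho(r)=1$ iff $r\neq\bot$. Then $\rho\iota=\mathrm{id}$. The *components* of $x\in R^Z$ are the open sets
$$x^j=\{z\mid j\in m(x(z))\}\qquad(j\in J),$$
which depend continuously on $x$ and $j$.

Operations of $K_R$ can be computed on components. For $t\in K_RI$ and $j\in J$, the set $\{k\in C^I\mid j\notin m(t(\bar m\circ k))\}$ is closed in $C^I$, and hence in $(\mathcal OJ)^I=\mathcal O(I\times J)$. Let $\Phi_{t,j}$ be its complement. Evaluating at $k=\lambda i.\,m(f(i)(z))$ shows that for every continuous $f:I\to R^Z$,
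$$(t\langle f\rangle)^j=\Phi_{t,j}\langle f(i)^l\rangle_{(i,l)}. \tag{3}$$

**Lemma 14.** *Let $(A,\alpha)$ be a $K_R$-algebra and $Z=R^A$. There is a nucleus on $Z$ such that for $x,x'\in R^Z=K_RA$, we have $\alpha x=\alpha x'$ iff $x^j\sim x'^j$ for all $j\in J$.*

*Proof.* Write $x\approx x'$ for $\alpha x=\alpha x'$. Since $\alpha$ is a homomorphism, all operations of $K_R$ respect $\approx$. Among them is composition with any continuous map $R\to R$. Also, $\eta\alpha x\approx x$.

Put $Ec=\rho\circ\eta\alpha(\iota\circ c)$. Then $\iota\circ Ec\approx\iota\rho\iota\circ c=\iota\circ c$. Hence $Ec=Ec'$ iff $\iota\circ c\approx\iota\circ c'$, and (N1) holds. So does (N2), since $\iota\circ\Phi\langle f\rangle=t\langle\iota\circ f(i)\rangle_i$ for $t=\lambda k.\,\iota(\Phi(\rho\circ k))$.

If $x\approx x'$, then $x^j\sim x'^j$, because $\iota\circ x^j$ arises from $x$ by composition with a fixed continuous map $R\to R$.

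Conversely, let $x^j\sim x'^j$ for all $j$. Define $t\in K_R(1+J)$ by
$$t(r,k)=\bar m\bigl(m(r)\cap\{j\mid k(j)\neq\bot\}\bigr)\qquad(r\in R,\ k\in R^J).$$
This is well defined because $C$ is a lower set. Applied to $x$ and $(\iota\circ x^j)_j$, the operation $t$ yields $x$. Applied to $x$ and $(\iota\circ x'^j)_j$, it yields
$$x''=\lambda z.\,\bar m\bigl(m(x(z))\cap m(x'(z))\bigr).$$
Thus $x\approx x''$. By symmetry, $x'\approx x''$. ∎

**Theorem 15 (Main theorem).** *For every admissible cpo $R$, the continuation monad $K_R$ on $\mathbf{Cpo}$ is tame. Hence $K_R\otimes S$ exists for every strong monad $S$ on $\mathbf{Cpo}$.*

*Proof.* If $R$ is a singleton, then so is every algebra. Otherwise, let $(A,\alpha)$ be generated by $y:Y\to A$. A *probe* of $A$ consists of a cpo $N$ whose carrier is a subset of $\mathfrak c$, a nucleus $E'$ on $N$, and a continuous map $q:A\times J\to\mathcal ON$ such that
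$$q(t\langle f\rangle,j)=E'\bigl(\Phi_{t,j}\langle q(f(i),l)\rangle_{(i,l)}\bigr) \tag{4}$$
for all $I$, all $t\in K_RI$, all continuous $f:I\to A$ and all $j\in J$.

*Probes separate points.* Let $a_0\ne a_1$, and take the nucleus of Lemma 14. Since $\alpha\eta=\mathrm{id}$, we have $(\eta a_0)^{j_0}\not\sim(\eta a_1)^{j_0}$ for some $j_0$. Take $N$ and $E'$ from Theorem 13 for this pair, and put
$$q(a,j)=E'((\eta a)^j\cap N).$$
Then $q(a_0,j_0)\ne q(a_1,j_0)$. The elements $\eta(t\langle f\rangle)$ and $t\langle\eta\circ f\rangle$ have the same image under $\alpha$. By Lemma 14 and (3),
$$(\eta(t\langle f\rangle))^j\sim\Phi_{t,j}\langle(\eta f(i))^l\rangle_{(i,l)}.$$
Now (2) and the nucleus equation for $E'$ give (4). After renaming the points of $N$, we have a probe.

*Probes are determined on generators.* Let $(N,E',q)$ and $(N,E',q')$ be probes that agree on $y[Y]\times J$. The set $\{a\mid q(a,-)=q'(a,-)\}$ is a sub-cpo of $A$ containing $y[Y]$. By (4), it is closed under all operations. It is therefore a subalgebra, hence all of $A$, and $q=q'$.

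*Counting.* Let $\nu=\max(\mathfrak c,|Y|,|J|)$. There are at most $2^{2^{\mathfrak c}}$ pairs $(N,E')$. Each admits at most $2^\nu$ maps $Y\times J\to\mathcal ON$. Hence $A$ has at most $2^{2^\nu}$ probes. For each probe, $a\mapsto q(a,-)$ takes at most $2^\nu$ values. It follows that $|A|\le2^{2^{2^\nu}}$. So $K_R$ is tame, and Theorem 6 applies. ∎

**Corollary 16.** *For admissible $R$, the category of $K_R$-algebras in $\mathbf{Cpo}$ is cocomplete.*

*Proof.* A cocone on a small diagram factors through the subalgebra generated by the coproduct of the carriers. Tameness thus supplies the solution set for the adjoint functor theorem. ∎

## V. Powermonads

We turn to tensors with nondeterminism, called *powermonads* in [5]. Over toposes, their existence does not depend on the internal axiom of choice.

**Theorem 17.** *The powerset monad of a Grothendieck topos is tensorable.*

*Proof.* We argue in the internal logic. A tensor algebra $A$ is a complete lattice whose $S$-operations preserve joins. For $u:\Omega$ and $w:S\Omega$, put
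$$u\cdot a=\bigvee\{a\mid u\},\qquad w*a=w\langle u\cdot a\rangle_{u}.$$
The map $w*(-)$ preserves joins. Given $h:X\to A$, define $y$ on $Y=\sum_{n<\omega}(S\Omega)^n\times X$ by $y(w_1,\dots,w_n,x)=w_1*\dots*w_n*h(x)$. Let $B$ be the image of the induced map $\mathcal PY\to A$. It contains the image of $h$ and is closed under joins and under all $w*(-)$. For $s:SB$,
$$s\langle b\rangle_b=s\Bigl\langle\bigvee_{b'\in B}[b=b']\cdot b'\Bigr\rangle_b=\bigvee_{b'\in B}S(\lambda b.\,[b=b'])(s)*b'\ \in B.$$
So $B$ is a tensor subalgebra. It is a quotient of $\mathcal PY$, and $Y$ depends only on $X$ and $S$. Lemma 3 applies. ∎

Over domains, the corresponding statement is false. Our counterexample draws on two earlier ideas. Its operations become trivial on repeated arguments, as in the well-order monad of [6]. And a single identification sets off unbounded growth, as in Adámek's example [7].

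For an ordinal $\xi$, the *fan* $I_\xi$ is the cpo that consists of disjoint chains $(\zeta,0)<(\zeta,1)<\cdots$, one for each $\zeta<\xi$, and a top element $\infty$. A continuous map $f$ on $I_\xi$ is thus a point $f(\infty)$ together with $\xi$ many chains, its *branches*, each with supremum $f(\infty)$. Let $\bar\omega=\omega\cup\{\infty\}$. We colour the ordinals by $\pi(0)=0$ and $\pi(\xi)=1$ for $\xi>0$.

**Definition 18 (Fan algebra).** A *fan algebra* is a cpo $A$ with constants $c_0,c_1$ and continuous operations $d_0,d_1:A\to A$, $p:A^2\to A$, and $v_\xi:A^{I_\xi}\to A^{\bar\omega}$ for all ordinals $\xi$, subject to the following laws.

- (F1) $d_id_i=d_i$, $\ d_0d_1=d_1d_0$, $\ d_0p(x,y)=p(x,y)$, and $p(p(x,y),z)=p(x,z)$.
- (F2) $v_\xi(f)(\infty)=p(f(\infty),c_{\pi(\xi)})$ and $d_{\pi(\xi)}\circ v_\xi(f)=v_\xi(f)$.
- (F3) If $\xi\ge2$ and $f$ is *degenerate*, then the chain $v_\xi(f)$ is constant. Here $f$ is degenerate if two of its branches are equal, or $d_0\circ f=f$, or $d_1\circ f=f$.

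For large $\xi$, every $f:I_\xi\to A$ is degenerate, so a fan algebra amounts to a set of data. In a free fan algebra, chains of different colours lie in different connected components and cannot be assembled into a new fan. This leads to the next lemma, which is proved in Appendix C.

**Lemma 19.** *Fan algebras, with their pointwise powers, are the algebras of a strong monad $S_{\mathit{fan}}$ on $\mathbf{Cpo}$.*

For $\lambda\geq2$, let $L_\lambda$ be the complete lattice obtained by adding a least element $\bot$ to $I_\lambda$. For $\xi\le\lambda$, let $i_\xi:I_\xi\to L_\lambda$ be the inclusion. Put $c_0=c_1=\bot$. Put $p(\bot,y)=\bot$, and $p(x,y)=\infty$ for $x\ne\bot$. Let $d_i$ send $(\zeta,k)$ to $\infty$ if $\pi(\zeta)\ne i$, and fix all other elements. Finally, put
$$v_\xi(f)(k)=\begin{cases}\bot&\text{if }f=\bot,\\(\xi,k)&\text{if }\xi<\lambda,\ k<\omega\text{ and }\bot\ne f\le i_\xi,\\\infty&\text{otherwise.}\end{cases}$$

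**Lemma 20.** *$L_\lambda$ is a fan algebra whose operations preserve all joins.*

*Proof.* Laws (F1) and (F2) hold by inspection, and the constants, $p$ and the $d_i$ preserve joins. So does $v_\xi$: a join of maps is $\bot$ iff all of them are, and it is below $i_\xi$ iff all of them are.

For (F3), let $2\le\xi<\lambda$ and $\bot\neq f\le i_\xi$. The $\zeta$-th branch of $f$ lies in $\{\bot\}\cup(\{\zeta\}\times\omega)$. It is not constantly $\bot$, since $f(\infty)\ne\bot$. So the branches are distinct, $d_0$ moves branch $1$, and $d_1$ moves branch $0$. Hence $f$ is not degenerate. ∎

**Theorem 21.** *Let $T$ be a monad on $\mathbf{Cpo}$ that has a constant, i.e. $T0\neq\varnothing$, and a monad morphism $T\to\mathcal H$. Then $T\otimes S_{\mathit{fan}}$ does not exist.*

*Proof.* The morphism $T\to\mathcal H$ makes $L_\lambda$ a $T$-algebra in which each operation $L_\lambda^I\to L_\lambda$ is the join over a fixed subset of $I$. By Lemma 20, such a map is a homomorphism of fan algebras. So $L_\lambda$ is a tensor algebra.

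Suppose the tensor exists, and let $A=(T\otimes S_{\mathit{fan}})1$, with generator $x$. By the tensor law, a constant of $T$ is a homomorphism of fan algebras $1\to A$. Hence $c_0=c_1$ in $A$. Put $a=p(x,c_0)$. By (F1), $p(a,c_0)=p(a,c_1)=a$. Define $f_\xi:I_\xi\to A$ recursively by
$$f_\xi(\infty)=a,\qquad f_\xi(\zeta,k)=v_\zeta(f_\zeta)(k).$$
By (F2), each branch has supremum $a$, so $f_\xi$ is continuous.

Lemma 3 gives a homomorphism $\varphi:A\to L_\lambda$ with $\varphi(x)=\infty$, and thus $\varphi(a)=\infty$. By induction, $\varphi\circ f_\xi=i_\xi$ for all $\xi\le\lambda$. So $f_\lambda$ is injective for every $\lambda$. This is impossible, as $A$ is a set. ∎

**Corollary 22.** *On $\mathbf{Cpo}$, the monad $S_{\mathit{fan}}$ has no tensor with any of the following:*

- *unbounded nondeterminism $\mathcal H$;*
- *the Plotkin and Hoare powerdomains with least element, i.e. the free pointed cpo-semilattice, without and with the law $x\le x\cup y$;*
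- *lifting, the exception monad $(-)+1$, and lists.*

*Proof.* Each of these monads has a constant. Interpreting its operations by joins gives a morphism to $\mathcal H$. ∎

The Kleisli morphisms of $K_\Sigma$ are the continuous predicate transformers, which model angelic and demonic choice together. By Theorem 15 and Corollary 22, this combined form of nondeterminism is tensorable over domains, although angelic choice alone is not.

## VI. Conclusion

The two principal examples of uniform effects on sets behave differently over domains. Continuations remain tensorable for all admissible result domains, while unbounded nondeterminism does not. Over Grothendieck toposes, nondeterminism and continuations with injective results are both tensorable.

For arbitrary result objects, including bifinite domains that are not bounded complete, we have proved tensorability only from large cardinals. We do not know whether this hypothesis can be dropped. The case of directed complete partial orders also remains open, since the operation used in Lemma 12.2 is not Scott continuous. Finally, we have dealt only with existence. Conservativity of these tensors is a separate question.

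## Appendix

### A. Proof of Lemma 3

1) Tensor algebras have limits and powers, computed in $\mathcal V$. By hypothesis and the adjoint functor theorem, their forgetful functor has a left adjoint. Since it preserves powers, the adjunction is $\mathcal V$-enriched [12], so the induced monad $U$ is strong.

Let $\tau_X:TX\to UX$ be the $T$-homomorphism extending the unit. In every tensor algebra $A$ we have $\tau(t)\langle f\rangle=t\langle f\rangle$, because both sides define $T$-homomorphisms $TI\to A^{A^I}$ that agree on $I$. Taking $A=UX$ shows that $\tau$ is a monad morphism. We obtain $S\to U$ in the same way. The two commute because each $UX$ is a tensor algebra.

Let $T\to Q\leftarrow S$ commute. We get a power-preserving functor over $\mathcal V$ from $Q$-algebras to tensor algebras, and hence a monad morphism $U\to Q$. Its components are the homomorphisms of tensor algebras $UX\to QX$ that extend the unit, so it is compatible with the morphisms from $T$ and $S$. Any compatible monad morphism has components of this form, which gives uniqueness.

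2) The first claim holds by definition. For a tensor algebra $A$, the morphisms $T\to K_A\leftarrow S$ commute, since $K_AX$ is a power of $A$. The induced morphism $U\to K_A$ is a $U$-algebra structure on $A$ that restricts to the two given structures. Now extend $X\to A$ to a $U$-homomorphism. ∎

### B. Proof of Theorem 8

Let $\mathcal C$ be a small dense full subcategory of $\mathcal V$. The restricted Yoneda embedding identifies $\mathcal V$ with a full subcategory of presheaves on $\mathcal C$ that is closed under limits and exponentials. A $K_R$-algebra in presheaves is a retract of some $R^Z$, which is a limit of objects $R^c$ with $c\in\mathcal C$. It therefore lies in $\mathcal V$, and we may compute in presheaves.

Choose a supercompact $\kappa$ with $\mathcal C,R\in V_\kappa$. We claim that any two distinct elements $a,a'\in A(c)$ of an algebra $(A,\alpha)$ are separated by a homomorphism into an algebra with fewer than $\kappa$ elements.

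The claim implies tameness. The algebras $G$ with fewer than $\kappa$ elements form a set up to isomorphism. If $A$ is generated by $Y$, then a homomorphism $A\to G$ is determined by its restriction to $Y$. So $A$ is a subobject of a product of such algebras, indexed by a subset of the fixed set $\sum_G\mathcal V(Y,G)$.

To prove the claim, put $Z=R^A$. Let $\lambda\ge\kappa$ bound the hereditary cardinalities of $A$, $Z$, $KA$, $R^{KA}$ and $KKA$. By supercompactness [13, §22], there is a $\kappa$-complete ultrafilter $\mathcal U$ on a set $I$ whose ultrapower embedding $j:V\to M$ has critical point $\kappa$, with $j(\kappa)>\lambda$ and $M$ closed under $\lambda$-sequences. Then $M$ contains the five presheaves listed and computes the exponentials among them correctly. In particular, $(A,\alpha)$ is an algebra in $M$.

The embedding $j$ fixes $\mathcal C$ and $R$. It restricts to a morphism of presheaves $Z\to jZ$, which lies in $M$. Precomposition with this morphism is, in $M$, a homomorphism
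$$\ell:j(KA)=(R^{jZ})^M\longrightarrow R^Z=KA,$$
and $\ell(jx)=x$ for all elements $x$ of $KA$.

Regard $I$ as a constant presheaf. Each $R(c)$ has fewer than $\kappa$ elements, so every $I$-indexed family in $R(c)$ is constant $\mathcal U$-almost everywhere. Taking this constant value defines a morphism $R^I\to R$, i.e. a global element $t$ of $KI$. If an element $x$ of $j(KA)$ is represented by the family $(x_i)_{i\in I}$, then Łoś's theorem gives $\ell(x)=t\langle x_i\rangle_i$.

Suppose $(j\alpha)(x)=(j\alpha)(x')$. Then $\alpha x_i=\alpha x_i'$ almost everywhere, and after changing representatives, everywhere. Hence
$$\alpha\ell(x)=t\langle\alpha x_i\rangle_i=t\langle\alpha x'_i\rangle_i=\alpha\ell(x').$$
So the morphism $h=\alpha\circ\ell\circ j\eta:jA\to A$, which lies in $M$, satisfies $h\circ j\alpha=\alpha\circ\ell$. In $M$, both $j\alpha$ and $\alpha\circ\ell$ are homomorphisms, and $j\alpha$ is a split epimorphism of presheaves. Thus $h$ is a homomorphism in $M$. Moreover, $h(ja)=a$ and $h(ja')=a'$.

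In $M$, therefore, $ja$ and $ja'$ are separated by a homomorphism from $jA$ into an algebra with fewer than $j(\kappa)$ elements. The claim follows by elementarity. ∎

### C. Proof of Lemma 19

All laws of fan algebras are equations. For (F3), one substitutes for $f$ either a map with a repeated branch or a map of the form $d_i\circ f'$. The forgetful functor to $\mathbf{Cpo}$ therefore creates limits, powers and split coequalizers. By the adjoint functor theorem and Beck's theorem, it suffices to factor every continuous map $h:X\to A$ into a fan algebra through a homomorphism $A'\to A$, with $|A'|$ bounded in terms of $X$. The resulting monad is strong because powers are preserved.

Let $\mu=(|X|+2)^{\aleph_0}$. The sub-cpo $G\subseteq A$ generated by $h[X]\cup\{c_0,c_1\}$ has at most $\mu$ elements. For $\xi\ge\mu^+$, every $f:I_\xi\to G$ has two equal branches, so $v_\xi(f)$ is constant with value $p(f(\infty),c_1)$. Hence there are at most $2^\mu$ elements $v_\xi(f)(k)$ with $\xi$ arbitrary and $f:I_\xi\to G$.

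Let $B$ be the least sub-cpo that contains these elements and $G$ and is closed under $p,d_0,d_1,v_0,v_1$. These operations have countable arities, so $|B|\le2^\mu$. Put $B_i=\{x\in B\mid d_ix=x\}$.

Let $D=\{\mathsf a,\mathsf b,0,1\}$ be the discrete cpo with the following operations:

- $c_0=\mathsf a$ and $c_1=\mathsf b$;
- $d_1$ is constantly $1$, while $d_0(1)=1$ and $d_0(x)=0$ otherwise;
- $p(x,\mathsf b)=1$, and $p(x,y)=0$ otherwise;
- $v_\xi(f)$ is constantly $\pi(\xi)$.

By inspection, $D$ satisfies (F1)–(F3). We claim that the sub-cpo
$$A'=(\{\mathsf a\}\times G)\cup\{(\mathsf b,c_1)\}\cup(\{0\}\times B_0)\cup(\{1\}\times B_1)$$
is a subalgebra of $D\times A$.

It contains the constants. It is closed under $d_0$ and $d_1$, since these are commuting idempotents. It is closed under $p$, since $d_0$ fixes $p(x,y)$ and $d_1$ fixes $p(x,c_1)=v_1(\lambda i.\,x)(\infty)$.

Finally, let $f=(f_1,f_2):I_\xi\to A'$. Since $I_\xi$ has a top element and $D$ is discrete, $f_1$ is constant. Hence $f_2$ takes all its values in one of $G$, $B_0$, $B_1$. In the first case, and also if $\xi<2$, the values of $v_\xi(f_2)$ lie in $B$ by construction. Otherwise $f_2$ is degenerate, and these values all equal $p(f_2(\infty),c_1)\in B$. By (F2), they lie in $B_{\pi(\xi)}$ in every case. So $v_\xi(f)$ takes its values in $A'$, which proves the claim.

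The map $h$ factors as $x\mapsto(\mathsf a,h(x))$ followed by the projection $A'\to A$, and $|A'|\le2^\mu$. ∎
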